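# Numbers of bounded height in radical extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the numbers of bounded Weil height in infinite radical extensions such as $\mathbb Q(2^{1/2},3^{1/3},5^{1/5},\dots)$, which have neither the Northcott nor the Bogomolov property. They are the quotients of two sums of boundedly many radicals of bounded height. This is an analogue of Loxton's theorem, with the height in place of the house. We also show that every abelian variety over a number field has finitely many points of bounded height over such an extension.

## 1. Introduction

We use the following notation.

- $k$ is a number field and $\mathcal O_k$ is its ring of integers.
- For a place $v$ of $k$, $|\cdot|_v$ extends the usual or the $p$-adic absolute value, and $n_v=[k_v:\mathbb Q_v]/[k:\mathbb Q]$.
- $h$ is the absolute logarithmic Weil height on $\overline{\mathbb Q}$ or on $\mathbb P^N(\overline{\mathbb Q})$.
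- $\mu_d$ is the group of $d$-th roots of unity.
- $\mathbb T$ is the unit circle with its Haar probability measure.
- A subfield of $\overline{\mathbb Q}$ has *property* (N) if its subsets of bounded height are finite [BZ].

When a field fails (N), one would like to list its numbers of bounded height. For the house, there is a classical result of this kind. It was extended to number fields in [DZ].

**Theorem 1.1** (Loxton [Lo]). *For every $B$ there is a $C$ such that every cyclotomic integer whose conjugates have modulus at most $B$ is a sum of at most $C$ roots of unity.*

A bound on the height allows denominators, as well as a few very large conjugates, so sums have to be replaced by quotients of sums. This suggests the following question, which we have not seen in print.

**Question 1.2.** *Let $k^*\subset\Gamma\subset\overline{\mathbb Q}^*$ be a group with $\Gamma/k^*$ torsion, and let $B>0$. Is there a $C$ such that every $\alpha\in k(\Gamma)$ with $h(\alpha)\le B$ can be written*
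$$\alpha=\frac{\gamma_1+\dots+\gamma_s}{\gamma_{s+1}+\dots+\gamma_t},\qquad t\le C,\quad\gamma_i\in\Gamma,\quad h(\gamma_i)\le C\ ?\tag{1}$$

Numbers of the form (1) have bounded height, so a positive answer is a characterization. The answer is trivially positive when $k(\Gamma)$ has (N). For towers of radicals of primes, one knows when this happens.

**Theorem 1.3** (Widmer [Wi]). *Let $p_1<p_2<\cdots$ be primes and let $d_i\ge1$. The field $k(p_1^{1/d_1},p_2^{1/d_2},\dots)$ has* (N) *if and only if $(\log p_i)/d_i\to\infty$.*

For radical extensions without (N), the published results that we know concern the bottom of the height spectrum. They locate the points of small height [AD, Am, CDPT], or they estimate the first accumulation point of the height [PTW]. Our main theorem holds for every $B$ and imposes no growth condition on the exponents.

**Theorem 1.4.** *For $i\ge1$, let $a_i\ge2$ be a squarefree integer, let $d_i$ be a prime power, and let $\theta_i^{d_i}=a_i$. Assume that the integers $a_id_i$ are pairwise coprime. Then Question 1.2 has a positive answer for the group $\Gamma$ generated by $k^*$ and the $\theta_i$.*

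This applies to $\mathbb Q(p^{1/p}:p\text{ prime})$. It also applies to the fields of Theorem 1.3 whenever the $p_i$ and the $d_i$ are distinct primes.

Our second result bounds the height of a new point in a single radical extension. Silverman's discriminant inequality [Si] gives a bound of order $(\log a)/d$, which is sharp on $\mathbb P^1$. Away from rational curves, the factor $1/d$ can be removed.

**Theorem 1.5.** *Let $a\ge2$ be squarefree, let $d$ be an odd prime power, and let $\theta^d=a$. Let $M$ be a number field unramified at the primes dividing $ad$, and let $X\subset\mathbb P^N$ be defined over $M$ by forms of degree at most $\delta$. If $z\in X(M(\theta))\setminus X(M)$ lies on no rational curve of $X$, then*
$$h(z)\ge\frac{\log a}{(N\delta)^2}-1.$$

**Corollary 1.6.** *Let $\Gamma$ be as in Theorem 1.4, let $X\subset\mathbb P^N$ be defined over $k$, and let $B>0$. All but finitely many points of $X(k(\Gamma))$ of height at most $B$ lie on a rational curve of $X$. In particular, an abelian variety over $k$ has finitely many $k(\Gamma)$-points of bounded Néron–Tate height.*

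*Proof.* Let $z$ be such a point that lies on no rational curve, and let $i$ be minimal such that $z$ is defined over $k(\theta_1,\dots,\theta_i)$. If $i$ is large, then $a_id_i$ is odd and prime to the discriminant of $k$. Theorem 1.5 then applies with $M=k(\theta_1,\dots,\theta_{i-1})$ and bounds $a_i$. The $a_i$ are distinct, so $i$ is bounded, and Northcott's theorem concludes.

For the last claim, an abelian variety contains no rational curve, and its Néron–Tate height differs from a Weil height by a bounded function. ∎

**Remark 1.7.** We answer Question 1.2 only for the fields of Theorem 1.4. The method needs radicands that are large in terms of $B$. It does not settle the question for $\mathbb Q^{\mathrm{ab}}$ or for $\mathbb Q(2^{1/n}:n\ge1)$.

The proof of Theorem 1.4 replaces the radicals by variables, one at a time. A metric inequality at the totally ramified primes shows that this is possible with almost no increase in height (Section 3). A structure result for rational functions (Section 2) then bounds the number of steps at which the height can increase.

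The determinant argument of Section 2 adapts the proofs of Salem [Sa] and Cantor [Ca] that certain power series with integer coefficients are rational. Forcing Hankel-type minors to vanish by the product formula is the method of Borel and Dwork. The comparison between a Mahler measure and the height of a space of multiples is used in [BV].

## 2. Rational functions of bounded height

Let $x=(x_1,\dots,x_r)$ with $r\ge0$, and let $\mathbf P$ be a nonzero tuple of Laurent polynomials in $x$ over a number field.

- For $v$ finite, let $\mathsf m_v(\mathbf P)$ be the logarithm of the largest absolute value of a coefficient.
- For $v$ infinite, let $\mathsf m_v(\mathbf P)=\int_{\mathbb T^r}\log\|\mathbf P\|_v$, with the Euclidean norm.

The sum $\mathsf m(\mathbf P)=\sum_vn_v\mathsf m_v(\mathbf P)$ is independent of the number field and is Galois invariant. Gauss's lemma gives $\mathsf m(Q\mathbf P)=\mathsf m(Q)+\mathsf m(\mathbf P)$ for $Q\neq0$. We also have $\mathsf m(Q)\ge0$, by Jensen's formula and the product formula for an extreme coefficient.

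For $f=P/Q\in\overline{\mathbb Q}(x)$ with $P,Q$ coprime, put $\mathsf h(f)=\mathsf m(P,Q)$. Any other representative has $\mathsf m(P,Q)\ge\mathsf h(f)$. For a constant $\alpha$ we have $\mathsf h(\alpha)\le h(\alpha)+\frac12\log2$.

We order $\mathbb Z^r$ lexicographically and use the following form of Szegő's theorem.

**Theorem 2.1** (Helson–Lowdenslager [HL], see [Ru, §8.3]). *Let $W\ge0$ be integrable on $\mathbb T^r$. Then*
$$\inf_\phi\int|\phi|^2W=\exp\int\log W,$$
*where $\phi$ runs over the trigonometric polynomials $1+\sum_{m>0}\phi_mx^m$.*

**Lemma 2.2.** *For every $\lambda\in(0,1)$ there is an $s$ with the following property. For every $r\geq1$ and every finitely supported probability measure $w$ on $\mathbb Z^r$, there is a nonempty $A\subset\mathbb Z^r$ with $|A|\le s$ such that $1_A*w>\lambda$ at no more than $\frac32|A|$ points.*

*Proof.* Enumerate $\mathbb Z^r$ so that $w(m_1)\ge w(m_2)\ge\cdots$. Then $w(m_i)\le1/i$.

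Put $S_t=\{0,m_1,\dots,m_t\}$. The $j$-fold sumset of $S_t$ has at most $(j+1)^t$ elements. Hence one of these sumsets, say $A_t$, satisfies $|A_t+S_t|\le\frac54|A_t|$ and $|A_t|\le\psi(t)$, where $\psi(t)$ depends only on $t$.

Put $t_0=1$ and $t_{i+1}=t_i+\lceil2\psi(t_i)/\lambda\rceil$. For some $i\le 8/\lambda$, the points $m_j$ with $t_i<j\le t_{i+1}$ have total mass at most $\lambda/8$. Take $A=A_{t_i}$, and write $w=w_1+w_2+w_3$ according to whether $j\le t_i$, $t_i<j\le t_{i+1}$ or $j>t_{i+1}$. Then:

- $1_A*w_1$ is supported on at most $\frac54|A|$ points;
- $1_A*w_2$ has total mass at most $\lambda|A|/8$, so it exceeds $\lambda/2$ at no more than $|A|/4$ points;
- $1_A*w_3\le|A|/t_{i+1}\le\lambda/2$ everywhere.

The lemma follows. ∎

**Proposition 2.3.** *For every $H>0$ there is an integer $s(H)$, independent of $r$, with the following property. Every $f\in\overline{\mathbb Q}(x)$ with $\mathsf h(f)\le H$ is a quotient of two Laurent polynomials whose exponents lie in a set of at most $s(H)$ elements.*

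*Proof.* We may assume $r\ge1$. Write $f=P/Q$ with $P,Q$ coprime and defined over a number field. For each infinite place $v$, Theorem 2.1 gives $\phi_v=1+\sum_{m>0}\phi_{v,m}x^m$ with
$$\rho_v:=\int|\phi_v|^2\big(|P|_v^2+|Q|_v^2\big)\le2e^{2\mathsf m_v(P,Q)}.$$
Let $\rho_vw_v(m)$ be the sum of the squared moduli of the coefficients of $x^m$ in $\phi_vP$ and in $\phi_vQ$. By Parseval's identity, $w_v$ is a probability measure, and so is $w=\sum_{v\mid\infty}n_vw_v$. Apply Lemma 2.2 to $w$ with $\lambda=e^{-8(2H+1)}$, and let $A$ be the resulting set.

It suffices to show that the $2|A|$ polynomials $x^mP$ and $x^mQ$, for $m\in A$, are linearly dependent. Suppose they are not. The lowest exponents of the nonzero elements of their span form a set $E$ with $|E|=2|A|$. Let $\Delta$ be the determinant of the coefficients of these polynomials at the exponents in $E$.

In a basis of the span with distinct lowest exponents, the coefficient matrix is triangular with nonzero diagonal. Multiplying the basis by $\phi_v$ keeps it triangular with the same diagonal. Thus $\Delta\ne0$, and $\Delta$ is unchanged when $P,Q$ are replaced by $\phi_vP,\phi_vQ$. Hadamard's inequality on the rows gives
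$$|\Delta|_v^2\le\prod_{e\in E}\rho_v\,(1_A*w_v)(e)\qquad(v\mid\infty).$$
At a finite place we have $\log|\Delta|_v\le|E|\,\mathsf m_v(P,Q)$. The product formula and the concavity of the logarithm yield
$$0\le|E|(2H+\log2)+\sum_{e\in E}\log(1_A*w)(e).$$
Since $1_A*w\le1$, at most $|E|/8$ elements of $E$ satisfy $(1_A*w)(e)\le\lambda$. So $1_A*w>\lambda$ at no fewer than $\frac74|A|$ points, which contradicts the choice of $A$. ∎

Let $G_f=\{t\in\mathbb G_m^r:f(tx)=f(x)\}$ and put $\dim f=r-\dim G_f$. The group $G_f$ contains the common kernel of the monomials in any expression of $f$. Proposition 2.3 therefore gives
$$\mathsf h(f)\le H\ \Longrightarrow\ \dim f\le s(H).\tag{2}$$

**Lemma 2.4.** *Let $g\in\overline{\mathbb Q}(x,y)$ have no pole along $y=1$, and put $f(x)=g(x,1)$. Then $\dim g\ge\dim f$. If equality holds, then $\mathsf h(g)=\mathsf h(f)$.*

*Proof.* We have $G_g\cap\{y=1\}\subset G_f$. Hence $\dim G_g\le\dim G_f+1$, which is the inequality.

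In case of equality, $G_g$ surjects onto the last factor, so it contains a one-parameter subgroup $t\mapsto(t^b,t^c)$ with $b\in\mathbb Z^r$ and $c\ge1$. Then $g(x,t^c)=f(t^{-b}x)$. Pulling back by a surjective homomorphism of tori preserves $\mathsf m$ and preserves coprimality. The two heights are therefore equal. ∎

## 3. Proof of Theorem 1.4

In §3.1 and §3.2, let $a,d,\theta,M$ be as in Theorem 1.5, and let $\ell$ be the prime dividing $d$. Put
$$\iota=[\mathcal O_{\mathbb Q(\theta)}:\mathbb Z[\theta]],\qquad\varepsilon=\frac{\log\ell}{\ell-1}.$$
Lemma 5.1 below gives $\log\iota\le d\varepsilon$.

Let $K=M(x)$. The polynomial $T^d-a$ is Eisenstein over $M$, so it is irreducible over $K$. Fix
$$f=\sum_{t=0}^{d-1}c_t\theta^t\in K(\theta),\qquad c_t\in K,$$
and write $f=P/Q$ with coprime $P,Q\in M(\theta)[x^{\pm1}]$. For $\xi\in\mu_d$, a subscript $\xi$ denotes the image under $\theta\mapsto\xi\theta$.

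### 3.1. Metric inequality

Let $C_f$ be the circulant matrix, indexed by $0\le i,j<d$, whose $(i,j)$ entry is $c_t\theta^t$ with $t\equiv i-j \pmod d$. It is the matrix of multiplication by $f$ in the basis $(\theta^j)$, conjugated by $\mathrm{diag}(\theta^j)$. Thus $f\mapsto C_f$ is a ring homomorphism. The Fourier matrix $(\xi^j)$ diagonalizes $C_f$, with eigenvalues $f_\xi$.

Put $Q_*=\prod_\xi Q_\xi$. Let $\mathbf D$ be the tuple of all products $Q_*\Delta$, where $\Delta$ runs over the minors of $C_f$ of all sizes, including the empty minor $1$. Up to signs, $\mathbf D$ is the tuple of maximal minors of $(C_Q\mid C_P)=C_Q\,(I\mid C_f)$. Its entries are therefore Laurent polynomials.

For a place $v$ of $M(\theta,\mu_d)$, put $\beta_v=\sum_\xi\mathsf m_v(P_\xi,Q_\xi)$. By Galois invariance,
$$\sum_vn_v\beta_v=d\,\mathsf h(f).\tag{3}$$
For $2n\le d$, a *corner minor of size $n$* is a minor of $C_f$ whose columns are $0,\dots,n-1$ and whose rows lie among $n,\dots,d-1$.

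**Lemma 3.1.**

*i) If $v$ is infinite, then $\mathsf m_v(\mathbf D)=\beta_v$.*

*ii) If $v$ is finite, then $\mathsf m_v(\mathbf D)\le\beta_v-\log|\iota|_v$.*

*iii) If $v\mid a$ and $\Delta\neq0$ is a corner minor of size $n$, then $\mathsf m_v(Q_*\Delta)\le\beta_v+n^2\log|\theta|_v$.*

*Proof.* A complex circulant matrix is normal. The Cauchy–Binet formula therefore gives, almost everywhere on $\mathbb T^r$,
$$\|\mathbf D\|^2=|Q_*|^2\det(I+C_fC_f^*)=\prod_\xi\big(|P_\xi|^2+|Q_\xi|^2\big).$$
This proves i). Now let $v$ be finite, and extend $|\cdot|_v$ to rational functions by the Gauss norm.

*First case: $v\nmid ad$.* The Fourier matrix and its inverse are $v$-integral. Each minor of $C_f$ is thus a $v$-integral combination of products of distinct $f_\xi$. Hence $\mathsf m_v(\mathbf D)\le\beta_v$.

*Second case: $v\mid\ell$ and $\ell\nmid a$.* Since $M$ is unramified at $\ell$, the ring
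$$R=\mathcal O_M\otimes\mathcal O_{\mathbb Q(\theta)}\otimes\mathbb Z_{(\ell)}$$
is the integral closure of $\mathbb Z_{(\ell)}$ in $M(\theta)$. It is a semilocal Dedekind ring, hence principal.

Scaling $(P,Q)$ by a constant changes both sides of ii) by the same amount. We may therefore assume that the coefficients of $P$ and $Q$ generate the unit ideal of $R$. Then $\beta_v=0$.

The elements $\theta^jP$ and $\theta^jQ$ have $v$-integral coordinates in a $\mathbb Z$-basis of $\mathcal O_{\mathbb Q(\theta)}$. So the determinant of any $d$ of them in the basis $(\theta^j)$ has absolute value at most $|\iota|_v^{-1}$. Up to signs and powers of the $v$-unit $\theta$, these determinants are the entries of $\mathbf D$.

*Third case: $v\mid p$ for a prime $p\mid a$.* Here $|K^*|_v=p^{\mathbb Z}$ and $|\theta|_v=p^{-1/d}$. The nonzero terms $c_t\theta^t$ thus have distinct absolute values, and
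$$|f_\xi|_v=|f|_v=\max_t|c_t\theta^t|_v .$$
It follows that $\beta_v=\log|Q_*|_v+d\log\max(1,|f|_v)$, and that every minor has absolute value at most $\max(1,|f|_v)^d$. This completes the proof of ii).

For iii), suppose first that $|f|_v\le1$. Then $|c_t|_v<p$, so $|c_t|_v\le1$ for all $t$. The $(i,j)$ entry of $C_f$ with $i>j$ has absolute value at most $|\theta|_v^{i-j}$. In a corner minor, the sum of the row indices exceeds the sum of the column indices by at least $n^2$. Hence $|\Delta|_v\le|\theta|_v^{n^2}$.

Suppose now that $|f|_v>1$. With $(e_j)$ the standard basis, put
$$\omega(f)=e_0\wedge\dots\wedge e_{n-1}\wedge C_fe_0\wedge\dots\wedge C_fe_{n-1}.$$
Up to signs, its nonzero coordinates are the nonzero corner minors. We have $\omega(f)=\pm(\bigwedge^{2n}C_f)\,\omega(1/f)$. The previous bound, applied to $1/f$, gives $|\Delta|_v\le|f|_v^{2n}|\theta|_v^{n^2}$. Since $2n\le d$, this proves iii). ∎

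### 3.2. Replacing a radical by a variable

**Proposition 3.2.** *Put $\eta=\sqrt{(\mathsf h(f)+\varepsilon)/\log a}$. There are $U,V\in\mathbb Q(c_0,\dots,c_{d-1})[T]$, of degree at most $\eta d$, such that $V(\theta)\ne0$ and $f=U(\theta)/V(\theta)$. If $\eta<\frac12$, then the function $g(x,y)=U(\theta y)/V(\theta y)$ satisfies*
$$\mathsf h(g)\le\frac{\mathsf h(f)+\varepsilon}{1-2\eta}.$$

*Proof.* Let $n\ge0$ be minimal such that $U(\theta)=fV(\theta)$ for some nonzero pair $(U,V)\in K[T]^2$ of degree at most $n$. This is a linear system over $\mathbb Q(c_0,\dots,c_{d-1})$, so we may take $U,V$ over that field.

By minimality, the elements $\theta^j$ and $\theta^jf$ with $j<n$ are linearly independent over $K$. Hence $2n\le d$, and some corner minor $\Delta$ of size $n$ is nonzero. Since $n<d$, we have $V(\theta)\neq0$. Minimality also shows that $U$ and $V$ are coprime.

Summing Lemma 3.1 over all places and using (3), we obtain
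$$0\le\mathsf m(Q_*\Delta)\le d\,\mathsf h(f)+\log\iota-\frac{n^2}{d}\log a.$$
Therefore $n\le\eta d$.

Assume now that $\eta<\frac12$, and put $e=d-2n>0$. Consider the map
$$(U_1,V_1)\mapsto U_1(\theta)-fV_1(\theta)$$
on pairs of polynomials of degree less than $d-n$. For a pair in its kernel, $U_1V-V_1U$ has degree less than $d$ and vanishes at $\theta$, so it is zero. The kernel thus has the basis $T^j(U,V)$ with $0\le j<e$, and the map has rank $2(d-n)-e=d$.

Extend scalars to $\overline{\mathbb Q}(x)$ and put $T=\theta y$. The matrix of the map becomes a selection of columns of $(I\mid-C_f)$. Let $\mathbf u$ be a multiple of $(U(\theta y),V(\theta y))$ by an element of $\overline{\mathbb Q}(x)^*$, chosen so that its coefficients in $y$ lie in $\overline{\mathbb Q}[x^{\pm1}]$ and have no common factor. Let $\mathbf E$ be the tuple of coordinates of
$$\mathbf u\wedge y\mathbf u\wedge\dots\wedge y^{e-1}\mathbf u.$$

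Over any field, the shifts of a nonzero pair of polynomials in $y$ are linearly independent. Reducing modulo an irreducible element of $\overline{\mathbb Q}[x^{\pm1}]$ shows that the entries of $\mathbf E$ have no common factor. Scaling and reducing at a finite place $v$ shows that $\mathsf m_v(\mathbf E)=e\,\mathsf m_v(\mathbf u)$.

Let $v$ be infinite and fix $x\in\mathbb T^r$. The distance from $y^j\mathbf u$ to the span of the earlier shifts is the $L^2(\mathbb T)$-norm of $\phi\mathbf u$ for some monic $\phi\in\mathbb C[y]$. Since $\int_{\mathbb T}\log|\phi|\ge0$, this distance is at least $\exp\int_{\mathbb T}\log\|\mathbf u\|$. The norm of $\mathbf E$ is the product of these distances. Integrating over $x$ gives $\mathsf m_v(\mathbf E)\ge e\,\mathsf m_v(\mathbf u)$.

Finally, the maximal minors of a surjective matrix are proportional, up to signs and order, to the Plücker coordinates of its kernel. So a nonzero subtuple of $\mathbf D$ equals $G\mathbf E$ up to signs. The factor $G$ is a Laurent polynomial, because the entries of $\mathbf E$ have no common factor. Consequently
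$$(d-2n)\,\mathsf h(g)\le e\,\mathsf m(\mathbf u)\le\mathsf m(\mathbf E)\le\mathsf m(\mathbf D)\le d\,(\mathsf h(f)+\varepsilon).\qquad∎$$

### 3.3. Proof of Theorem 1.4

Fix $B$, and put $H=B+2$ and $s=s(H)$. Let $\ell_i$ be the prime dividing $d_i$, and put
$$\varepsilon_i=\frac{\log\ell_i}{\ell_i-1},\qquad\eta_i=\sqrt{\frac{H+\varepsilon_i}{\log a_i}}.$$
Both sequences tend to $0$, because the $a_i$ are distinct and so are the $\ell_i$. Hence, for all but finitely many $i$, the integer $a_id_i$ is odd and prime to the discriminant of $k$, we have $\eta_i<\frac12$, and
$$\frac{t+\varepsilon_i}{1-2\eta_i}\le t+\frac1{s+1}\qquad(0\le t\le H).\tag{4}$$

Let $F_0$ be the number field generated over $k$ by the finitely many exceptional $\theta_i$, and renumber the others. Let $\alpha\in k(\Gamma)^*$ satisfy $h(\alpha)\le B$. It lies in some $F=F_0(\theta_1,\dots,\theta_r)$.

For $j\le r$, the field $M_j=F_0(\theta_i:i\le r,\ i\ne j)$ is unramified at the primes dividing $a_jd_j$. In particular $[F:F_0]=d_1\cdots d_r$. For $m\in\mathbb Z^r$ we write $\theta^m=\prod_j\theta_j^{m_j}$.

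*First step: lifting.* Starting from $f_0=\alpha$, we construct functions
$$f_j\in F_0(\theta_1x_1,\dots,\theta_jx_j,\theta_{j+1},\dots,\theta_r)$$
such that $f_j$ restricts to $f_{j-1}$ along $x_j=1$ and
$$\dim f_j\le s,\qquad\mathsf h(f_j)\le H-1+\frac{\dim f_j}{s+1}.\tag{5}$$

These inequalities hold for $j=0$. Given $f_{j-1}$, apply Proposition 3.2 with $M=M_j$, $\theta=\theta_j$ and $y=x_j$, and let $f_j=g$. The coefficients $c_t$ of $f_{j-1}$ lie in $F_0(\theta_1x_1,\dots,\theta_{j-1}x_{j-1},\theta_{j+1},\dots,\theta_r)$, so $f_j$ lies in the required field. By (4) and (5),
$$\mathsf h(f_j)\le\mathsf h(f_{j-1})+\frac1{s+1}\le H.$$
Thus $\dim f_j\le s$ by (2). If $\dim f_j>\dim f_{j-1}$, the last display gives the second inequality of (5). Otherwise Lemma 2.4 shows that neither the dimension nor the height has changed. This completes the induction.

*Second step: descent.* By Proposition 2.3, there is an $A\subset\mathbb Z^r$ with $|A|\le s$ such that the functions $\theta^mx^m$ and $\theta^mx^mf_r$, for $m\in A$, are linearly dependent over $\overline{\mathbb Q}$. They are rational functions over $F_0$ in the variables $\theta_jx_j$, so they are already dependent over $F_0$. This proves, for $j=r$, that
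$$f_j=\frac{\sum_{m\in A}b_m\,\theta^mx_1^{m_1}\cdots x_j^{m_j}}{\sum_{m\in A}b'_m\,\theta^mx_1^{m_1}\cdots x_j^{m_j}}\qquad(b_m,b'_m\in F_0),\tag{6}$$
with a nonzero denominator.

Suppose (6) holds for some $j\ge1$, and let $\nu$ be the order of vanishing of the denominator along $x_j=1$. Apply $(x_j\,\partial/\partial x_j)^\nu$ to the numerator and to the denominator, and set $x_j=1$. The new denominator is nonzero. Since $f_j$ has no pole along $x_j=1$, the new quotient is $f_{j-1}$. The coefficients have only been multiplied by the integers $m_j^\nu$, so (6) holds for $j-1$.

At $j=0$, we reduce the exponents modulo $(d_1,\dots,d_r)$ and collect terms. We obtain a set $A'$ of at most $s$ exponents such that the $\theta^m$, for $m\in A'$, are linearly independent over $F_0$, while the family formed by the $\theta^m$ and the $\theta^m\alpha$ is dependent.

*Third step: heights of the terms.* Take a minimal dependent subfamily $u_0,\dots,u_q$, where $q<2s$. Write $u_i=\tau_i\alpha^{e_i}$, with $\tau_i$ a monomial $\theta^m$ and $e_i\in\{0,1\}$. Let $\sum_i b_iu_i=0$ with $b_i\in F_0^*$.

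As $\sigma$ runs over the $F_0$-embeddings of $F$, the matrix $(\sigma(u_i)/\tau_i)_{\sigma,i}$ has rank $q$, and its kernel is spanned by $(b_i\tau_i)_i$. Each entry in the row $\sigma$ is a root of unity times $1$ or $\sigma(\alpha)$. Cramer's rule on $q$ independent rows shows that the numbers $\omega_i=b_i\tau_i/(b_0\tau_0)$ satisfy
$$h(\omega_i)\le B_1:=2sB+\log\big((2s)!\big).$$
Both values of $e_i$ occur, and
$$\alpha=-\frac{\sum_{e_i=0}\omega_i}{\sum_{e_i=1}\omega_i}.\tag{7}$$
The denominator is nonzero because the $\theta^m$ with $m\in A'$ are independent.

Write $\omega_i=c\,\theta^m$ with $c\in F_0^*$ and $|m_j|\le d_j/2$ for all $j$. At a place above a prime $p\mid a_j$, the valuation of $\omega_i$, normalized to be $1$ at $p$, lies in $\mathbb Z+m_j/d_j$. Hence
$$h(\theta^m)\le\sum_j\frac{|m_j|}{d_j}\log a_j\le\sum_vn_v\big|\log|\omega_i|_v\big|=2h(\omega_i)\le2B_1,$$
and so $h(c)\le3B_1$. By Northcott's theorem, $c$ lies in a finite subset of $F_0$ that does not depend on $\alpha$. Each element of this subset is a finite sum of elements of $\Gamma$. Substituting these sums into (7) gives (1). ∎

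**Remark 3.3.** The proof leaves $O([F:\mathbb Q])$ possibilities for each $\omega_i$. For fixed $B$, the number of elements of height at most $B$ in $k(\theta_1,\dots,\theta_r)$ is therefore bounded by a polynomial in the degree of this field.

## 4. Proof of Theorem 1.5

Suppose that $h(z)<(\log a)/(N\delta)^2-1$. After permuting the coordinates, write $z=(1:z_1:\dots:z_N)$. Since $\ell\ge3$, we have
$$\mathsf h(z_i)+\varepsilon\le h(z)+\tfrac12\log2+\tfrac12\log3<\frac{\log a}{(N\delta)^2}.$$
Proposition 3.2, with no variables $x$, gives $z_i=U_i(\theta)/V_i(\theta)$, where $U_i,V_i\in M[T]$ have degree less than $d/(N\delta)$. Clearing denominators, we obtain $W_0,\dots,W_N\in M[T]$ of degree less than $d/\delta$ such that
$$z=(W_0(\theta):\dots:W_N(\theta)).$$

Let $G$ be one of the forms defining $X$. The polynomial $G(W_0,\dots,W_N)\in M[T]$ has degree less than $d$ and vanishes at $\theta$, so it is zero. The $W_i$ therefore define a morphism $\mathbb P^1\to X$ over $M$ that sends $\theta$ to $z$. It is not constant, because $z\notin X(M)$. So $z$ lies on a rational curve of $X$, a contradiction. ∎

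## 5. Appendix: the index of $\mathbb Z[\theta]$

The following estimate is a case of the known formulas for discriminants of pure fields. We include a proof.

**Lemma 5.1.** *Let $a\ge2$ be squarefree, let $d$ be a power of an odd prime $\ell$, and let $\theta^d=a$. Then $\iota=[\mathcal O_{\mathbb Q(\theta)}:\mathbb Z[\theta]]$ is at most $\ell^{d/(\ell-1)}$.*

*Proof.* The polynomial $T^d-a$ is Eisenstein at the primes dividing $a$, and it is separable modulo the primes not dividing $ad$. So $\iota$ is a power of $\ell$, and we may assume that $\ell\nmid a$.

Let $\ell^w$ be the largest divisor of $d$ such that $a=b^{\ell^w}$ with $b\in\mathbb Z_\ell^*$. Put $d'=d/\ell^w$ and $u=T^{d'}/b$. The ring $\mathbb Z_\ell[T]/(T^d-a)$ is free of rank $d'$ over $R=\mathbb Z_\ell[u]/(u^{\ell^w}-1)$.

The normalization of $R$ is $\prod_{j\le w}\mathbb Z_\ell[\zeta_{\ell^j}]$, where $\zeta_{\ell^j}$ has order $\ell^j$. The resultant of $u^{\ell^{j-1}}-1$ and the $\ell^j$-th cyclotomic polynomial is $\pm\ell^{\ell^{j-1}}$. So $R$ has index $\ell^{1+\ell+\dots+\ell^{w-1}}$ in its normalization.

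We claim that $\mathbb Z_\ell[\zeta][T]/(T^{d'}-\zeta b)$ is normal for each $\zeta=\zeta_{\ell^j}$. This is clear if $d'=1$. Otherwise let $\omega\in\mu_{\ell-1}$ satisfy $\omega\equiv b\pmod\ell$, so that $\omega^{d'}=\omega$. Then $\omega-\zeta b$ is a uniformizer of $\mathbb Z_\ell[\zeta]$:

- for $\zeta\ne1$, because $\ell$ is odd;
- for $\zeta=1$, because $b$ is not an $\ell$-th power.

Hence $(T+\omega)^{d'}-\zeta b$ is Eisenstein, which proves the claim. The exponent of $\ell$ in $\iota$ is therefore $d'(\ell^w-1)/(\ell-1)\le d/(\ell-1)$. ∎

## References

[Am] F. Amoroso, *On a conjecture of G. Rémond*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 15 (2016).

[AD] F. Amoroso, R. Dvornicich, *A lower bound for the height in abelian extensions*, J. Number Theory 80 (2000).

[BV] E. Bombieri, J. D. Vaaler, *Polynomials with low height and prescribed vanishing*, in Analytic Number Theory and Diophantine Problems, Birkhäuser, 1987.

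[BZ] E. Bombieri, U. Zannier, *A note on heights in certain infinite extensions of $\mathbb Q$*, Rend. Lincei Mat. Appl. 12 (2001).

[Ca] D. G. Cantor, *Power series with integral coefficients*, Bull. Amer. Math. Soc. 69 (1963).

[CDPT] A. Conti, I. Del Corso, A. Plessis, L. Terracini, *Small points in radical extensions of number fields*, arXiv:2607.29208.

[DZ] R. Dvornicich, U. Zannier, *Cyclotomic Diophantine problems*, Duke Math. J. 139 (2007).

[HL] H. Helson, D. Lowdenslager, *Prediction theory and Fourier series in several variables*, Acta Math. 99 (1958).

[Lo] J. H. Loxton, *On the maximum modulus of cyclotomic integers*, Acta Arith. 22 (1972).

[PTW] F. Pazuki, N. Technau, M. Widmer, *Northcott numbers for the house and the Weil height*, Bull. Lond. Math. Soc. 54 (2022).

[Ru] W. Rudin, *Fourier Analysis on Groups*, Interscience, 1962.

[Sa] R. Salem, *Power series with integral coefficients*, Duke Math. J. 12 (1945).

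[Si] J. H. Silverman, *Lower bounds for height functions*, Duke Math. J. 51 (1984).

[Wi] M. Widmer, *On certain infinite extensions of the rationals with Northcott property*, Monatsh. Math. 162 (2011).
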